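\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\subs}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\numberwithin{equation}{section}

\begin{document}
\title{Constellations in products of sparse sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
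Let $S\subs\N$ be any set of density at least $\exp(-(\log N)^{o(1)})$ in $[1,N]$. We prove that every relatively dense subset of $S\times\PP^{d-1}$ contains constellations of every shape. This contains both the multidimensional Szemer\'edi theorem in the primes and Erd\H{o}s's conjecture on arithmetic progressions, whose recent solution we use. Each further copy of $\PP$ can be replaced by an arbitrary set of such density, provided that the shape takes at most two values in that coordinate. The arbitrary factors need not have a pseudo-random majorant.
\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Background}
A \emph{constellation} of shape $F$, where $F\subs\Z^d$ is finite, is a set $x+tF$ with $x\in\Z^d$ and $t\in\N$. Following the theorem of Green and Tao \cite{GT}, Tao \cite{T} asked whether dense subsets of $\PP^d$ contain constellations of every shape. Cook and Magyar \cite{CM} showed this for shapes in general position, and Magyar and Titichetrakun \cite{MT} for corners. The general case was settled by Cook, Magyar and Titichetrakun \cite{CMT}, by Tao and Ziegler \cite{TZ}, and by Fox and Zhao \cite{FZ}. Each of these proofs needs a linear forms condition in every coordinate.

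In one dimension such conditions are now known to be unnecessary. By the quasipolynomial bounds of OpenAI \cite{O1}, the primes contain long progressions because of their size alone, and so does every set with divergent reciprocal sum. For three-point shapes in the plane, bounds of the same strength are due to Jaber, Liu, Lovett, Ostuni and Sawhney \cite{JLLOS}. One may therefore ask how much of the theorem on $\PP^d$ depends only on the size of the factors.

The one-dimensional theorem does not answer this directly. It shows that a product $X\times Y$ of sparse sets contains many large square grids. To apply the theorem of Furstenberg and Katznelson \cite{FK1}, as is done in \cite{FZ}, we need a grid on which a given dense set $A\subs X\times Y$ is still dense. Without a linear forms condition, the grids could conceivably have most of their points in a negligible part of $X\times Y$.

Our main observation is a way to add one factor at a time. We replace $X$ by the set $Z\subs X^n$ of tuples that estimate correctly the density of almost every fibre of $A$. The proportion of exceptional fibres decays exponentially in $n$, so $Z$ still has quasipolynomial density when this proportion is smaller than the density of the grids in $Y$. It then remains to find a step that suits both $Z$ and $Y$, which is a one-dimensional problem.

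\subsection{Main Results.}
Write $[N]=\{1,\dots,N\}$ and $\PP_N=\PP\cap[N]$.

\begin{defin}\label{dense}
Let $S_1,\dots,S_d\subs\N$. A set $A\subs S_1\times\dots\times S_d$ is \emph{relatively dense} if there are $\de>0$ and a sequence of $N\to\infty$ along which
\[
|A\cap[N]^d|\geq\de\prod_{i=1}^d|S_i\cap[N]|\quad\text{and}\quad
\min_i|S_i\cap[N]|\geq N\exp(-(\log N)^{o(1)}).
\]
\end{defin}

For sets with at least $N/(\log N)^{O(1)}$ elements up to every large $N$, this is just positive relative upper density. If $\sum_{n\in S}1/n=\infty$, then $|S\cap[N]|\geq N/\log^2N$ infinitely often. Hence, in a product of copies of $S$ and $\PP$, positive relative lower density is enough.

\begin{thm}\label{prime}
Let $S\subs\N$ be arbitrary. Every relatively dense subset of $S\times\PP^{d-1}$ contains infinitely many constellations of every shape.
\end{thm}

\begin{thm}\label{arbitrary}
Let $S_1,\dots,S_d\subs\N$ be arbitrary, and suppose that $F\subs\Z^d$ is finite and takes at most two values in each coordinate except possibly the first. Every relatively dense subset of $S_1\times\dots\times S_d$ contains infinitely many constellations of shape $F$.
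\end{thm}

\noindent\textbf{Remarks:} For $S=\PP$, Theorem \ref{prime} is the theorem of \cite{CMT,TZ,FZ}. For $d=1$ it gives Erd\H{o}s's conjecture, which is an input here and is not reproved. Theorem \ref{arbitrary} applies to $[k]\times\{0,1\}^{d-1}$ for all $k$ and $d$.

In neither theorem can the $o(1)$ of Definition \ref{dense} be replaced by a fixed $c>0$. Indeed, for $k$ large in terms of $c$, Rankin \cite{R} constructed sets of density $\exp(-(\log N)^c)$ without $k$-term progressions.

We expect Theorem \ref{arbitrary} to hold for every $F$, but we do not prove this. At the end of Section 3 we isolate a one-dimensional statement that would imply it.

\medskip
Both theorems are cases of the following finitary result.

\begin{thm}\label{finite}
Let $r\geq1$, $a,b\geq0$ and $\de>0$. Let $F\subs\Z^r\times\Z^a\times\Z^b$ be finite. Suppose that its projection to $\Z^r$ lies on a line or has at most three points, and that it takes at most two values in each coordinate of $\Z^a$. Then there is $c>0$ such that the following holds for all large $N$. Let $Y\subs[N]^r$ and $X_1,\dots,X_a\subs[N]$ have density at least $\exp(-(\log N)^c)$. Then every set
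\[
A\subs Y\times X_1\times\dots\times X_a\times\PP_N^b
\]
of relative density at least $\de$ contains a constellation of shape $F$.
\end{thm}

Since the factors are arbitrary, they can be extracted from the set under study. Graham \cite{Gr} conjectured that a set $A\subs\Z^2\setminus\{0\}$ with $\sum_{x\in A}|x|^{-2}=\infty$ contains the vertices of an axis-parallel square. The next result includes this for sets whose columns $A_x=\{y:(x,y)\in A\}$ form a family of finite Vapnik--Chervonenkis dimension.

\begin{cor}\label{vc}
For every $k$ there is $c>0$ such that the following holds for all large $N$. If $A\subs[N]^2$ has density at least $\exp(-(\log N)^c)$ and its columns have VC dimension at most $(\log N)^c$, then $A$ contains a constellation of shape $[k]\times\{0,1\}$.
\end{cor}

\subsection{Density Theorems and Bohr Sets.}
We collect the combinatorial results that we quote. The symbol $\EE$ denotes a uniform average.

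\begin{thmA}[\cite{O1}, Theorem 1.1; \cite{JLLOS}]
Let $F_0\subs\Z^r$ be a finite set that contains $0$ and a non-zero point, and that lies on a line or has three points. There is $C$ such that if $m\geq2$ and $L\geq\exp(m^C)$, then every subset of $[L]^r$ of density at least $e^{-m}$ contains $u+jF_0$ for some $u\in[L]^r$ and $j\in[L]$.
\end{thmA}

The cited papers treat progressions in $\Z$ and corners in $\Z^2$. The form above follows by restricting to a suitable translate of the lattice generated by $F_0$. To ensure $j>0$, first intersect the set with a suitable reflection of itself.

\begin{thmB}[Density Hales--Jewett theorem \cite{FK2}]
For every finite set $\Sigma$ and $\de>0$ there is $s$ such that every subset of $\Sigma^s$ of density at least $\de$ contains a combinatorial line. This is a set of $|\Sigma|$ words that are fixed outside a non-empty set $I\subs[s]$ and are constant on $I$.
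\end{thmB}

Let $p$ be prime. A \emph{Bohr set} of rank $R\geq1$ and radius $\rho\leq1$ is a set
\[
B=\{x\in\Z_p:|1-\gamma_i(x)|\leq\rho\ \text{ for }1\leq i\leq R\},
\]
where the $\gamma_i$ are characters. We write $B_\la$ for the set with the same characters and radius $\la\rho$. The set $B$ is \emph{regular} if $\big||B_{1+\la}|-|B|\big|\leq100R|\la||B|$ whenever $|\la|\leq1/(100R)$. It is standard (see \cite{SS}) that $|B|\geq(\rho/2\pi)^Rp$, and that $B_\la$ is regular for some $\la\in[1/2,1]$. If $p\nmid j$, then $j\cdot B=\{jx:x\in B\}$ is a Bohr set of the same rank and radius, and it is regular if $B$ is. Let $\mu_U=\1_U/|U|$, and define convolution by summation.

\begin{thmC}[Schoen--Sisask \cite{SS}, Theorem 5.4]
Let $B$ be a regular Bohr set of rank $R$ and radius $\rho$. Let $Q\geq2$, and let $U,V,E\subs\Z_p$ be non-empty, with $|U+B|\leq Q|U|$ and $|E|\leq Q|V|$. Then there is a regular Bohr set $B'$ of rank at most $R+O(\log^4Q)$ and radius at least $\rho(RQ)^{-O(1)}$ such that
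\[
|\mu_U*\mu_V*\1_E(t)-\mu_U*\mu_V*\1_E(0)|\leq1/100\qquad(t\in B').
\]
\end{thmC}

\subsection{Outline of the Paper.}
Section 2 shows that the difference set of a sparse set contains a long progression $t,2t,\dots,Lt$. This lets us choose a step for one factor before knowing which multiple of it the other factors will require. Section 3 contains the sampling argument. In Section 4 we add the prime coordinates and deduce the main results from Theorem B. The estimate needed for the primes is proved in an Appendix.

\section{Homogeneous progressions in difference sets.}

\begin{prop}\label{diff}
There is an absolute constant $C$ with the following property. Let $m,L\geq2$ and $\log H\geq C(m+\log L)^{12}$. If $Z\subs[H]$ has density at least $e^{-m}$, then $\{t,2t,\dots,Lt\}\subs Z-Z$ for some $t\in[H]$.
\end{prop}

What matters is that $L$ enters through its logarithm. The proof adapts the unbalancing and sifting argument of Kelley and Meka \cite{KM}, in the form given by Bloom and Sisask \cite{BS}. We apply it to a suitably dilated Bohr set.

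\begin{lemma}\label{increment}
Let $B\subs\Z_p$ be a regular Bohr set of rank $R$ and radius $\rho$, and let $A\subs B$ have $|A|=\al|B|>0$. Let $2\leq L<p$ and $M\geq2+\log(L/\al)$. Suppose that no $t\neq0$ satisfies $\{t,\dots,Lt\}\subs A-A$, and that $p\geq(10^8RL/(\al\rho))^R$. Then $A$ has density at least $1.7\al$ on a translate of a regular Bohr set of rank at most $R+O(M^8)$ and radius at least $\rho R^{-O(1)}e^{-O(M^2)}$.
\end{lemma}

\begin{proof}
Put $\la_0=\al/(10^6RL)$, and choose $\la\in[\la_0/2,\la_0]$ so that $D_1=B_\la$ is regular. Choose regular Bohr sets $D_2=(D_1)_{\kappa_1}$ and $D_3=(D_2)_{\kappa_2}$ with $1/(200R)\leq\kappa_i\leq1/(100R)$. The bound on $p$ gives $|D_1|\geq2$, so the probability measure $\mu_{D_1}*\mu_{D_1}*\mu_{D_2}*\mu_{D_2}$ has mass at most $1/2$ at $0$. By the hypothesis on $A$, there is $j\in[L]$ for which it gives mass at least $1/(2L)$ to $\{t:jt\notin A-A\}$. Define
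\[
B_{(i)}=j\cdot D_i,\qquad
\nu=\mu_{B_{(1)}}*\mu_{B_{(1)}}*\mu_{B_{(2)}}*\mu_{B_{(2)}},\qquad
h(t)=\frac{|A\cap(A+t)|}{\al^2|B|}.
\]
Then $\nu$ is supported on $B_{4L\la}$, its Fourier transform is non-negative, and $\nu\{h=0\}\geq1/(2L)$.

We first show that $h$ has a large moment. Let $f=\al^{-1}\1_A-\1_B$ and $\phi(t)=|B|^{-1}\sum_xf(x)f(x-t)$. For $t\in B_{4L\la}$, regularity gives $|(B+t)\setminus B|\leq4\cdot10^{-4}\al|B|$. Expanding the product, we find
\[
|\phi(t)-(h(t)-1)|\leq0.01\qquad(t\in\operatorname{supp}\nu).
\]
Every power of $\phi$ has non-negative Fourier transform, so $\int\phi^k\,d\nu\geq0$. For odd $k$ the positive and negative parts of $\phi$ therefore satisfy
\[
\int\phi_+^k\,d\nu\geq\int\phi_-^k\,d\nu\geq\frac{0.99^k}{2L}.
\]
On the support of $\nu$ we have $h\geq\phi+0.99$, and hence $h^2\geq3.96\,\phi_+$. Thus $\int h^{2k}d\nu\geq3.9^k/(2L)$. Choose $k$ odd, with $50\leq k=O(M)$, so that this is at least $1.9^{2k}$, and put $n=2k$. By averaging, there is a translate $B^*$ of $B_{(2)}$ such that
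\begin{equation}\label{moment}
\EE\big(h(y_1-y_2)^n:\ y_1\in B_{(1)},\ y_2\in B^*\big)\geq1.9^n.
\end{equation}

Next we sift. Let $E=\{t\in B_{(1)}-B^*:h(t)\geq1.8\}$. For $u\in\Z_p^n$ put
\[
A_1(u)=B_{(1)}\cap\bigcap_{l=1}^n(A-u_l),\qquad A_2(u)=B^*\cap\bigcap_{l=1}^n(A-u_l),
\]
and let $\beta(u)$ count the pairs in $A_1(u)\times A_2(u)$ whose difference is not in $E$. A pair $(y_1,y_2)\in B_{(1)}\times B^*$ lies in $A_1(u)\times A_2(u)$ for exactly $(\al^2|B|h(y_1-y_2))^n$ values of $u$. By \eqref{moment},
\[
\sum_u\big(|A_1(u)||A_2(u)|-100\beta(u)\big)\geq(\al^2|B|)^n|B_{(1)}||B^*|\,(1.9^n-100\cdot1.8^n).
\]
The last factor exceeds $1$, since $n\geq100$. Only $u\in(B+B_{(1)})^n$ contribute, and there are at most $(2|B|)^n$ of these. So one term is at least $(\al^2/2)^n|B_{(1)}||B^*|$. The corresponding sets $A_1,A_2$ have density at least $(\al^2/2)^n$ in $B_{(1)}$ and $B^*$ respectively, and
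\[
\mu_{A_2}*\mu_{-A_1}*\1_E(0)\geq0.99.
\]

Put $Q=2(2/\al^2)^n=e^{O(M^2)}$. By regularity,
\[
|A_2+B_{(3)}|\leq2|B_{(2)}|\leq Q|A_2|,\qquad|E|\leq2|B_{(1)}|\leq Q|A_1|.
\]
Theorem C, applied to $B_{(3)}$, gives a regular Bohr set $B'$ of the required rank and radius on which $\mu_{A_2}*\mu_{-A_1}*\1_E\geq0.98$. Since $h\geq1.8\cdot\1_E$, there is $z\in A_1-A_2$ with
\[
1.7\leq\EE_{t\in B'}h(z+t)=\frac1\al\,\EE_{x\in A}\frac{|A\cap(x-z+B')|}{|B'|}.
\]
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{diff}]
Choose a prime $p\in(4H,8H]$ and regard $Z$ as a subset of $\Z_p$. Suppose that no non-zero $t\in\Z_p$ has $\{t,\dots,Lt\}\subs Z-Z$. This property passes to subsets and translates. We may therefore iterate Lemma \ref{increment} with $M=5+m+\log L$, starting from $B=\Z_p$. There are $O(M)$ steps before the density would exceed $1$. Throughout these steps the rank is $O(M^9)$ and the radius is at least $e^{-O(M^3)}$. The iteration can only stop because the lower bound on $p$ fails, so $\log p=O(M^{12})$. This is a contradiction if $C$ is large.

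Hence such a $t$ exists modulo $p$. As $t\in Z-Z$ and $Z-Z$ is symmetric, we may take it to be an integer with $0<t<H$. If $j<L$ and $jt<H$, then $(j+1)t<2H$ is congruent modulo $p$ to an element of $Z-Z\subs(-H,H)$, and so equals that element. By induction the inclusion holds in $\Z$.
\end{proof}

\section{The sampling argument.}

Let $F_0\subs\Z^r$ be as in Theorem A, let $c_1,\dots,c_a\in\N$, and set
\[
\Ga=F_0\times\{0,c_1\}\times\dots\times\{0,c_a\}.
\]
Let $G$ be a finite cyclic group. A \emph{box} is a set $Y\times X_1\times\dots\times X_a$, where $Y\subs G^r$ and $X_i\subs G$ are arbitrary. The density of a subset of a power of $G$ is taken in that power.

\begin{prop}\label{step}
For every $\eps\in(0,1)$ there is $C=C(\Ga,\eps)$ with the following property. Let $m\geq2$, let $\Om$ be a box of density at least $e^{-m}$, let $f:\Om\to[0,1]$, and let $\tau\in G$. Then there are a positive integer $j\leq\exp(m^C)$ and a box $\Om'$ of density at least $\exp(-m^C)$ such that $\Om'+j\tau\Ga\subs\Om$ and
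\[
\EE\big(f(x+j\tau v):\ x\in\Om',\ v\in\Ga\big)\geq\EE_\Om f-\eps.
\]
\end{prop}

\begin{proof}
Write $\de=\EE_\Om f$. We use induction on $a$. Implied constants may depend on $\Ga$ and $\eps$.

The case $a=0$ is the averaging argument of Varnavides \cite{V}. The set $Y_1=\{f\geq\de-\eps\}$ has density at least $\al=\eps e^{-m}$. Choose $L\leq\exp(m^{O(1)})$ so that Theorem A applies at density $\al/2$. For a proportion at least $\al/2$ of $x\in G^r$, the set $\{u\in[L]^r:x+\tau u\in Y_1\}$ has density at least $\al/2$, and so contains some $u+jF_0$. For the most frequent pair $(u,j)$, the set $\Om'=\{y:y+j\tau F_0\subs Y_1\}$ has density at least $\al/(2L^{r+1})$. It has the required properties.

Now let $a\geq1$, and write $\Om=\Om_0\times X$ and $\Ga=\Ga_0\times\{0,c_a\}$. Both $\Om_0$ and $X$ have density at least $e^{-m}$. Put
\[
g(y)=\EE_{x\in X}f(y,x)\quad(y\in\Om_0),\qquad L=\big\lceil\exp(m^{C(\Ga_0,\eps)})\big\rceil.
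\]
It suffices to prove the assertion with $3\eps$ in place of $\eps$.

\smallskip
\emph{Step 1: a set of samples.}
Call $y\in\Om_0$ \emph{exceptional} for $\mathbf x=(x_1,\dots,x_n)\in X^n$ if
\[
\big|\EE_{l\in[n]}f(y,x_l)-g(y)\big|>\eps.
\]
Let $Z$ be the set of $\mathbf x\in X^n$ whose exceptional set has density at most $\eps/L$. By Hoeffding's inequality, each $y$ is exceptional for a proportion at most $2e^{-2\eps^2n}$ of the tuples. Choose $n=O(\log L)$ so that this is at most $\eps/(2L)$. Markov's inequality gives $|Z|\geq|X|^n/2$. Thus $Z$ has density at least
\[
\al=e^{-mn}/2\geq\exp(-m^{O(1)}).
\]

\emph{Step 2: a step whose first $L$ multiples all suit $Z$.}
Write $\1=(1,\dots,1)\in\Z^n$. Choose $H\leq\exp(m^{O(1)})$ so that Proposition \ref{diff} applies with density $\al/2$ and length $c_aL$. For a proportion at least $\al/2$ of $\mathbf x\in G^n$, the set $\{u\in[H]:\mathbf x+u\tau\1\in Z\}$ has density at least $\al/2$. Its difference set then contains $t_0,2t_0,\dots,c_aLt_0$ for some $t_0\in[H]$. Fix the most frequent $t_0$. Applying the pigeonhole principle to $u$, we see that for \emph{every} $j\in[L]$ the set
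\[
Z_j=\{\mathbf x\in Z:\ \mathbf x+c_ajt_0\tau\1\in Z\}
\]
has density at least $\al/(2H^2)$.

\smallskip
\emph{Step 3: the other factors.}
Apply the induction hypothesis to $\Om_0$, $g$ and $t_0\tau$. We obtain $j\in[L]$ and a box $\Om_0'$ of density at least $1/L$ such that, with $t=jt_0\tau$,
\[
\Om_0'+t\Ga_0\subs\Om_0,\qquad\EE\big(g(y+tv):y\in\Om_0',\ v\in\Ga_0\big)\geq\de-\eps.
\]
For $x\in X\cap(X-c_at)$ define
\[
\psi(x)=\EE\big(f(y+tv,\,x+tv'):\ y\in\Om_0',\ v\in\Ga_0,\ v'\in\{0,c_a\}\big).
\]
Let $\mathbf x\in Z_j$. For each $v$ and $v'$ the tuple $\mathbf x+tv'\1$ lies in $Z$, so its exceptional set covers a proportion at most $\eps$ of $\Om_0'+tv$. Therefore
\[
\EE_{l\in[n]}\psi(x_l)\geq\EE\big(g(y+tv):y\in\Om_0',\ v\in\Ga_0\big)-2\eps\geq\de-3\eps.
\]
In particular, every $\mathbf x\in Z_j$ has a coordinate in $X'=\{\psi\geq\de-3\eps\}$. It follows that $X'$ has density at least $\al/(2nH^2)$. The box $\Om'=\Om_0'\times X'$ and the multiplier $jt_0\leq LH$ have the required properties.
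\end{proof}

The conclusion of Proposition \ref{step} has the same form as its hypothesis, so it can be applied repeatedly.

\begin{cor}\label{iterate}
For every $s\in\N$ and $\eps\in(0,1)$ there is $C=C(\Ga,s,\eps)$ such that the following holds. Let $m$, $\Om$, $f$ be as above and let $\tau_1,\dots,\tau_s\in G$. Then there are positive integers $j_i\leq\exp(m^C)$ and a box $\Om'$ of density at least $\exp(-m^C)$ such that, with $t_i=j_i\tau_i$, we have $\Om'+t_1\Ga+\dots+t_s\Ga\subs\Om$ and
\[
\EE\big(f(x+t_1v_1+\dots+t_sv_s):\ x\in\Om',\ v_1,\dots,v_s\in\Ga\big)\geq\EE_\Om f-\eps.
\]
\end{cor}

\begin{proof}
Start with $f_0=f$. At stage $i$, apply Proposition \ref{step} to $f_{i-1}$ with $\tau_i$ and $\eps/s$, and define $f_i(x)=\EE_{v\in\Ga}f_{i-1}(x+t_iv)$ on the new box. Each of the $s$ stages replaces $m$ by a fixed power of $m$.
\end{proof}

\noindent\textbf{Remark:} The restriction to two values was used only in Step 2. Suppose that for each $k$ there were $C_k$ with the following property: if $\log H\geq(m+\log L)^{C_k}$, then every subset of $[H]$ of density $e^{-m}$ contains $k$-term progressions of each of the steps $t,2t,\dots,Lt$, for some $t\geq1$. The same proof would then allow $\{0,\dots,k-1\}$ in place of each $\{0,c_i\}$, and Theorem \ref{arbitrary} would hold for all shapes. Proposition \ref{diff} is the case $k=2$. We have not proved this property for any $k\geq3$.

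\section{Proof of the main results.}

We need one fact about the primes, which is proved in the Appendix. Fix $b,K,s\in\N$ and put $\mathcal K=\{0,\dots,K\}^s$. For $t\in\Z^s$ and $\kappa=(k_1,\dots,k_b)\in\mathcal K^b$, write $\kappa\cdot t=(k_1\cdot t,\dots,k_b\cdot t)\in\Z^b$.

\begin{prop}\label{primes}
There is $c_*=c_*(b,K,s)>0$ such that the following holds for every $\eps>0$ and all large $N$. There are $W,H\in\N$ with $H\geq\sqrt N$ and $WH\leq N/\log N$, and for each
\[
t\in T=\{W,2W,\dots,HW\}^s
\]
a non-negative measure $\la_t$ on $\{x\in\Z^b:x+\kappa\cdot t\in\PP_N^b\text{ for all }\kappa\in\mathcal K^b\}$, with the following property. For every $u:\PP_N^b\to[0,1]$ and every $\kappa\in\mathcal K^b$, the inequality
\begin{equation}\label{equi}
\Big|\int u(x+\kappa\cdot t)\,d\la_t(x)-\EE_{\PP_N^b}u\Big|\leq\eps
\end{equation}
fails for a proportion at most $\exp(-(\log N)^{c_*})$ of $t\in T$.
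\end{prop}

For $b=0$ this holds trivially, with $\la_t$ a unit mass.

\subsection{Proof of Theorem \ref{finite}.}
After a translation, $F$ is contained in a set $\Sigma=\Ga\times\{0,\dots,K\}^b$, with $\Ga$ as in Section 3. It suffices to find a constellation of shape $\Sigma$. Let $s$ be given by Theorem B for the alphabet $\Sigma$ and the density $\de/2$, and put $\eps=\de/10$.

Regard $\Om=Y\times X_1\times\dots\times X_a$ as a box over $G=\Z_{3N}$. For large $N$ its density is at least $e^{-m}$, where $m=(a+2)(\log N)^c$. Let $L=\lceil\exp(m^C)\rceil$, with $C$ from Corollary \ref{iterate}. We choose $c$ so small that $\log L=o((\log N)^{c_*})$ and $L\leq\sqrt N$. For $y\in\Om$ put
\[
u_y(x)=\1_A(y,x),\qquad f(y)=\EE_{\PP_N^b}u_y,
\]
so that $\EE_\Om f\geq\de$.

Call $t\in T$ \emph{good} if $\la_t$ has total mass at most $1+\eps$ and, for each $\kappa$, the set of $y\in\Om$ for which \eqref{equi} fails with $u=u_y$ has density at most $\eps/L$. By Proposition \ref{primes} and Markov's inequality, all but a proportion $O(L\exp(-(\log N)^{c_*}))$ of $t\in T$ are good.

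Choose $\tau_1,\dots,\tau_s$ independently and uniformly from $\{W,2W,\dots,\lfloor H/L\rfloor W\}$. For each $(j_1,\dots,j_s)\in[L]^s$, the vector $(j_1\tau_1,\dots,j_s\tau_s)$ is uniform on a subset of $T$ of relative density at least $(2L)^{-s}$. The probability that one of these $L^s$ vectors is not good is therefore
\[
O\big(L^{2s+1}\exp(-(\log N)^{c_*})\big)=o(1).
\]
Fix $\tau_1,\dots,\tau_s$ for which all of them are good.

Now apply Corollary \ref{iterate} to $f$. It gives a good vector $t=(t_1,\dots,t_s)$ and a box $\Om'$ of density at least $1/L$. A word $w\in\Sigma^s$ consists of vectors $v_1,\dots,v_s\in\Ga$ and some $\kappa\in\mathcal K^b$, and
\[
(y,x)+\sum_it_iw_i=\Big(y+\sum_it_iv_i,\ x+\kappa\cdot t\Big).
\]
Since $t$ is good, for each $w$ the inequality \eqref{equi} holds with $u=u_{y+\sum t_iv_i}$ for all but a proportion $\eps$ of $y\in\Om'$. Hence
\[
\EE_{y\in\Om'}\int\EE_{w\in\Sigma^s}\1_A\Big((y,x)+\sum_it_iw_i\Big)\,d\la_t(x)\geq\de-3\eps.
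\]
So for some $(y,x)$, the words $w$ with $(y,x)+\sum t_iw_i\in A$ have density at least $(\de-3\eps)/(1+\eps)\geq\de/2$. By Theorem B they contain a combinatorial line. If $I$ is its set of variable coordinates, then $A$ contains $z+t_I\Sigma$ for some $z$, where $t_I=\sum_{i\in I}t_i$.

So far the first $r+a$ coordinates are taken modulo $3N$. However, $0\in\Sigma$, so we may take $z\in[N]^{r+a+b}$. Also $0<t_I\leq sN/\log N$. No wrap-around is then possible for large $N$, and $z+t_I\Sigma\subs A$ holds over $\Z$.\qed

\subsection{Proof of Theorems \ref{prime} and \ref{arbitrary}.}
Apply Theorem \ref{finite} along the sequence of $N$ in Definition \ref{dense}, with $(r,a,b)=(1,0,d-1)$ and $(1,d-1,0)$ respectively. Removing finitely many points leaves $A$ relatively dense, so there are infinitely many constellations.\qed

\subsection{Proof of Corollary \ref{vc}.}
Let $\al$ be the density of $A$ and $D$ the VC dimension. At least $\al N/2$ columns have size at least $\al N/2$. Among these, take a maximal family whose pairwise symmetric differences have size greater than $\al N/4$. By Haussler's packing bound \cite{H}, it has at most $(2/\al)^{O(D+1)}$ members. Hence there are a member $Y$ and a set $X\subs[N]$ of density at least $(\al/2)^{O(D+1)}$ such that
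\[
|A_x\triangle Y|\leq\al N/4\leq|Y|/2\qquad(x\in X).
\]
Thus $A$ has relative density at least $1/2$ in $X\times Y$. Both factors have density at least $\exp(-O((\log N)^{2c}))$, so Theorem \ref{finite} applies if $c$ is small.\qed

\section{Appendix: Equidistribution of prime grids.}

We prove Proposition \ref{primes}. Let $\La(n)=\log n$ for $n\in\PP_N$, and $\La(n)=0$ otherwise. Let $\La_z(n)=\prod_{p\leq z}(1-1/p)^{-1}$ if $n\in[N]$ has no prime factor $p\leq z$, and $\La_z(n)=0$ otherwise.

\begin{thmD}
For every $k$ there are $c_0\in(0,1)$ and $z=z(N)$, with $\log N\leq z\leq N^{o(1)}$, such that $\|\La-\La_z\|_{U^k[N]}\leq\exp(-(\log N)^{c_0})$ for all large $N$.
\end{thmD}

With a correction to $\La_z$ for a possible Siegel zero, this follows from the work of Tao and Ter\"av\"ainen \cite{TT}, Leng \cite{L}, and Leng, Sah and Sawhney \cite{LSS}; see \cite[Lemma 3.1]{KMTT}. For large $N$ the correction is absent, because Dirichlet $L$-functions have no zeros with real part greater than $7/8$ \cite{O2}.

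Put $J=|\mathcal K|$, and take $c_0$ and $z$ from Theorem D with $k=4J$. Set $c_*=c_0/3$ and
\[
q=(\log N)^{c_*},\qquad w=q^2,\qquad W=\prod_{p\leq w}p,\qquad H=\Big\lfloor\frac N{W\log N}\Big\rfloor,\qquad\sigma=\frac W{\varphi(W)}.
\]
Then $W=e^{O(q^2)}$, and $T^2$ has density at least $e^{-O(q^2)}$ in $[N]^{2s}$.

\begin{lemma}\label{HL}
Let $h_1=0,h_2,\dots,h_n$ be fixed distinct linear forms on $\Z^{2s}$ with integer coefficients, where $n\leq2J$. For all but a proportion $O(e^{-3q})$ of $\mathbf t\in T^2$,
\[
\frac1N\sum_{y}\prod_{i=1}^n\La(y+h_i(\mathbf t))=(1+o(1))\,\sigma^{n-1}.
\]
\end{lemma}

\begin{proof}
Let $\Delta(\mathbf t)$ be the change in the left side when $\La$ is replaced by $\La_z$. By telescoping, it is a sum of $n$ expressions $N^{-1}\sum_y\prod_if_i(y+h_i(\mathbf t))$, in which every $f_i$ is $O(\log N)$ and one of them equals $\La-\La_z$. Embed $[N]$ in a cyclic group of prime order $O(N)$, large enough to prevent wrap-around. The mean square of such an expression over $\mathbf t$ is an average over the $2n$ forms $y+h_i(\mathbf t)$ and $y'+h_i(\mathbf t)$, no two of which are proportional. The generalized von Neumann inequality \cite{GT2} bounds it by $(\log N)^{O(1)}\|\La-\La_z\|_{U^{4J}[N]}$. Since $q^2=o((\log N)^{c_0})$, restricting to $T^2$ gives
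\[
\EE_{\mathbf t\in T^2}|\Delta(\mathbf t)|^2\leq\exp(-\tfrac12(\log N)^{c_0}).
\]
Thus $|\Delta(\mathbf t)|\leq1/\log N$ outside a proportion $e^{-3q}$ of $T^2$.

All the shifts $h_i(\mathbf t)$ are $O(N/\log N)$. By the fundamental lemma of the sieve \cite{FI}, the sum with $\La_z$ equals
\[
(1+o(1))\prod_{p\leq z}\Big(1-\frac{\nu_p}p\Big)\Big(1-\frac1p\Big)^{-n},
\]
uniformly in $\mathbf t$, where $\nu_p$ is the number of distinct residues $h_i(\mathbf t)$ modulo $p$. For $p\leq w$ we have $\nu_p=1$, so these primes contribute $\sigma^{n-1}$. A prime $p>w$ contributes $1+O(p^{-2})$ unless it divides some $h_i(\mathbf t)-h_{i'}(\mathbf t)$ with $i\neq i'$. In that case it contributes $1+O(1/p)$.

Define $\theta(v)=\sum_{p\mid v,\,p>w}1/p$. It remains to show that $\theta(v)\leq q^{-1/2}$ outside a proportion $O(e^{-3q})$ of $T^2$, where $v=(h_i(\mathbf t)-h_{i'}(\mathbf t))/W$. The integer $v$ is $O(H)$ and takes each value with probability at most $1/H$. Moreover, for any $V\geq1$,
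\[
\sum_{1\leq v\leq V}e^{w\theta(v)}\leq V\prod_{p>w}\Big(1+\frac{e^{w/p}-1}p\Big)\leq V\exp\Big(2w\sum_{p>w}p^{-2}\Big)=O(V).
\]
So the probability that $v=0$ or $\theta(v)>q^{-1/2}$ is $O(1/H+\exp(-q^{3/2}))$, which suffices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{primes}]
Define measures on $\Z^b$ by
\[
\la_t(x)=\prod_{l=1}^b\Big(\frac{\sigma^{1-J}}N\prod_{k\in\mathcal K}\La(x_l+k\cdot t)\Big),\qquad\pi(y)=\prod_{l=1}^b\frac{\La(y_l)}N.
\]
By the prime number theorem, $\pi$ is within $o(1)$ of the uniform measure on $\PP_N^b$ in total variation. Fix $\kappa=(k_1,\dots,k_b)$. The substitution $y=x+\kappa\cdot t$ turns the integral in \eqref{equi} into the inner product $\langle u,\Phi_t\rangle$ in $L^2(\pi)$, where
\[
\Phi_t(y)=\prod_{l=1}^b\Big(\sigma^{1-J}\prod_{k\neq k_l}\La(y_l+(k-k_l)\cdot t)\Big).
\]
Each of $\langle\Phi_t,\Phi_{t'}\rangle$, $\langle\Phi_t,1\rangle$ and $\langle1,\Phi_{t'}\rangle$ is a product of $b$ sums of the kind treated in Lemma \ref{HL}, each divided by $\sigma^{n-1}$. Here $\mathbf t=(t,t')$, and $n=2J-1$ or $n=J$. Consequently
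\[
\langle\Phi_t-1,\Phi_{t'}-1\rangle=o(1)
\]
for all but a proportion $O(e^{-3q})$ of the pairs. For every pair this quantity is at most $(\log N)^{O(1)}$ in absolute value. So if $T'\subs T$ has relative density at least $e^{-q}/2$, then
\[
\big\|\EE_{t\in T'}\Phi_t-1\big\|_{L^2(\pi)}^2\leq o(1)+e^{-q}(\log N)^{O(1)}=o(1).
\]
By the Cauchy--Schwarz inequality, $\EE_{t\in T'}\langle u,\Phi_t\rangle=\EE_{\PP_N^b}u+o(1)$, uniformly in $u$ and $T'$. Hence the set of $t$ with $\langle u,\Phi_t\rangle>\EE_{\PP_N^b}u+\eps$ has relative density less than $e^{-q}/2$. The same holds for the set of $t$ with $\langle u,\Phi_t\rangle<\EE_{\PP_N^b}u-\eps$, and the proposition follows.
\end{proof}

\end{document}
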